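\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\minmod}{\operatorname{minmod}}

\title{A necessary and sufficient condition for the convergence of upwind difference schemes for Hamilton-Jacobi-Bellman equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which scale-invariant difference formulae, linear or nonlinear, yield convergent upwind schemes for first order Hamilton-Jacobi-Bellman equations in all dimensions. Under mild structural assumptions, convergence, stability and a local minimum principle are equivalent. In particular, a linear formula converges if and only if it is monotone, and no convergent formula is more accurate than the first order upwind difference. If the minimum principle fails, the scheme blows up for an eikonal equation with smooth data, however small the CFL number. For the third and fifth order WENO schemes this happens for $v_t+|Dv|=0$ in three dimensions, and for generic $C^1$ data. The second order backward differentiation scheme blows up in dimension seven. For uniformly parabolic equations, we show that monotonicity is also necessary for linear approximations of the second derivative.
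\end{abstract}

\section{Introduction}

This paper asks how much monotonicity a finite difference scheme needs in order to converge to the viscosity solution \cite{CIL} of a Hamilton-Jacobi-Bellman (HJB) equation
\begin{equation}\label{eq:HJB}
v_t+\sup_{a\in\Lambda}\big\{b(x,a)\cdot Dv+\ell(x,a)\big\}=0,\qquad v(0,\cdot)=v_0,
\end{equation}
or of its second order analogue. We work on the torus $\T^d=\R^d/\Z^d$. The set $\Lambda$ is compact, and $b,\ell$ are continuous and Lipschitz in $x$, uniformly in $a$.

Monotone, stable and consistent schemes converge \cite{CL,BS}, but for \eqref{eq:HJB} they are only first order accurate \cite{God}. In practice, the one-sided differences in the scheme are therefore replaced by formulae of higher order. The ENO formulae \cite{OS} and the WENO formulae \cite{JP} are standard in level set methods \cite{OF}. Bokanowski, Picarelli and Reisinger \cite{BPR} use the second order backward differentiation formula (BDF2) in space and time. They prove stability estimates, mainly in one dimension and under uniform ellipticity. They also observe convergence for the eikonal equation, which their analysis does not cover. These works raise the question whether monotonicity is a real requirement or only a device of the convergence proof, at least for convex Hamiltonians.

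The known positive results need further ingredients. The theorem of \cite{LS} on MUSCL schemes is one-dimensional, and the $L^1$ theory of \cite{LT} requires a semiconcavity bound on the numerical solution. Filtered schemes \cite{FO,BPRf} are forced to stay close to a monotone scheme. Weaker sufficient conditions, in which the numerical solution is compared only with smooth test functions, appear in \cite{CFF} and recently in \cite{BC}.

On the negative side, stability alone does not ensure convergence \cite{Ob}. Wrong limits have been observed numerically for the Crank-Nicolson scheme \cite{PFV}, for some WENO variants \cite{BL}, and for non-convex fluxes \cite{KPP}. The order barriers of \cite{God,OC,GL} assume monotonicity or a diminishing total variation, and so do not exclude convergent schemes of high order. We are not aware of an earlier necessary and sufficient condition for convergence.

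We give such a condition for schemes which apply a fixed one-dimensional formula along each axis. The scheme converges in all dimensions if and only if the formula satisfies a local minimum principle (Theorem~\ref{th:main}). This gives a converse of the theorems of \cite{CL,BS} for linear formulae, and a Godunov barrier whose hypothesis is convergence itself (Corollary~\ref{cor:barrier}). For the common formulae the failure occurs in small dimensions, for WENO in dimension three (Theorem~\ref{th:weno}). Theorem~\ref{th:par} is the corresponding converse for uniformly parabolic equations.

The mechanism is the following. A formula of high order can push a minimum of the numerical solution further down. We arrange the minima so that each is pushed along many axes, while the points around it are pushed along few. The wells then deepen exponentially fast. Exact short-wave solutions have been used to exhibit nonlinear instability since \cite{Ph,Fo}. Ours are built from Hamming codes \cite{Ham} and from a sampling lemma, which shows every local configuration equally often at every grid point.

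Section~\ref{sec:main} defines the schemes and states the results. Section~\ref{sec:blow} shows that a growing periodic pattern causes blow-up for a fixed smooth datum. Sections~\ref{sec:proof1}, \ref{sec:proof2} and \ref{sec:proof3} prove the three theorems, and Section~\ref{sec:concl} concludes. An appendix contains a lemma on interpolation.

\section{Definition of the schemes and main results}\label{sec:main}

\subsection{The schemes}

Fix $r\ge1$. A \emph{window} is a vector $w=(w_k)_{|k|\le r}$, and $w_0$ is its centre. A \emph{formula} is a real function $D^-$ of the window which is unchanged by adding a constant to $w$, with $D^-0=0$. It approximates the derivative at the centre from the left. The right-sided formula is its mirror image,
\[
D^+w:=-D^-\check w,\qquad \check w_k:=w_{-k}.
\]

Let $h=1/I$ with $I\in\mathbb N$, and let $\tau=\mu h^\nu$ with a fixed CFL number $\mu>0$. Here $\nu$ is the order of the equation, so $\nu=1$ for \eqref{eq:HJB}. We write $u^n$ for the approximation of $v(n\tau,\cdot)$, take $u^0=v_0$ on the grid, and use the scaled unknown
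\[
U^n(z):=h^{-\nu}u^n(hz),\qquad z\in\Z^d .
\]
The window of $U$ at $z$ along the $i$th axis is $U_{z,i}:=(U(z+ke_i))_{|k|\le r}$. The upwind numerical Hamiltonian for \eqref{eq:HJB} is
\begin{equation}\label{eq:H}
\cH[U](z):=\sup_{a\in\Lambda}\Big\{\sum_{i=1}^d\big(b_i^+D^-U_{z,i}-b_i^-D^+U_{z,i}\big)+\ell\Big\},
\end{equation}
where $b^\pm=\max(\pm b,0)$ and $b,\ell$ are evaluated at $(hz,a)$.

For $q\in\{1,2\}$ and $\kappa_i>0$, the eikonal equation
\begin{equation}\label{eq:eik}
v_t+\Big(\sum_{i=1}^d\kappa_i|v_{x_i}|^q\Big)^{1/q}=0
\end{equation}
is the case of \eqref{eq:HJB} in which $b=a$, $\ell=0$ and $\Lambda$ is a box or a solid ellipsoid. Then \eqref{eq:H} is the usual Godunov Hamiltonian \cite{OS,RT}:
\begin{equation}\label{eq:Heik}
\cH[U](z)=\Big(\sum_{i=1}^d\kappa_i\,g(U_{z,i})^q\Big)^{1/q},\qquad g(w):=\max(D^-w,-D^+w,0).
\end{equation}

We call the following time discretizations \emph{admissible}.

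\medskip\noindent
(RK) Any explicit Runge-Kutta method with coefficients $\theta_{lm},\theta_l\ge0$, $\sum_l\theta_l=1$, and any $\mu>0$:
\[
Y_l=U^n-\mu\sum_{m<l}\theta_{lm}\cH[Y_m]\quad(1\le l\le K),\qquad U^{n+1}=U^n-\mu\sum_l\theta_l\cH[Y_l].
\]
This includes forward Euler, the Shu-Osher methods of orders two and three, and the classical method of order four.

\medskip\noindent
(BDF) The method of \cite{BPR},
\[
U^1+\mu\cH[U^1]=U^0,\qquad U^{n+1}+\tfrac23\mu\cH[U^{n+1}]=\tfrac13(4U^n-U^{n-1}),
\]
provided that $\cH$ has a Lipschitz constant $L_0$ in the maximum norm and $\mu L_0<1$. By the contraction principle, each step has a unique bounded solution.

\medskip
We shall pay particular attention to four formulae. With $\delta^2w_k:=w_{k+1}-2w_k+w_{k-1}$ and $\epsilon>0$, the first three are
\begin{align*}
\text{BDF2:}\quad&D^-w=w_0-w_{-1}+\tfrac12\delta^2w_{-1}=\tfrac12(3w_0-4w_{-1}+w_{-2}),\\
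\text{minmod:}\quad&D^-w=w_0-w_{-1}+\tfrac12\minmod(\delta^2w_{-1},\delta^2w_0),\\
\text{WENO3:}\quad&D^-w=w_0-w_{-1}+\frac{\delta^2w_{-1}+2\rho^2\,\delta^2w_0}{2(1+2\rho^2)},\qquad
\rho=\frac{\epsilon+(\delta^2w_{-1})^2}{\epsilon+(\delta^2w_0)^2}.
\end{align*}
Here $\minmod(y,y')$ is the median of $y$, $y'$ and $0$. The fourth is the WENO5 formula of \cite{JP}. Put $y_j=w_{j-3}-w_{j-4}$ for $1\le j\le5$, and
\begin{align*}
P_1&=\tfrac16(2y_1-7y_2+11y_3),&S_1&=13(y_1-2y_2+y_3)^2+3(y_1-4y_2+3y_3)^2,\\
P_2&=\tfrac16(-y_2+5y_3+2y_4),&S_2&=13(y_2-2y_3+y_4)^2+3(y_2-y_4)^2,\\
P_3&=\tfrac16(2y_3+5y_4-y_5),&S_3&=13(y_3-2y_4+y_5)^2+3(3y_3-4y_4+y_5)^2.
\end{align*}
Then $D^-w=\sum_j\omega_jP_j$, where $\sum_j\omega_j=1$ and
\[
\omega_1:\omega_2:\omega_3=(\epsilon+S_1)^{-2}:6(\epsilon+S_2)^{-2}:3(\epsilon+S_3)^{-2}.
\]

\subsection{Definitions and main results}

Let $m_h(t)$ be the average of $u^{\lfloor t/\tau\rfloor}$ over the grid. We say that a scheme \emph{blows up} if, for every sequence of mesh sizes tending to zero, there are $v_0\in C^\infty(\T^d)$ and a subsequence along which, for every $t>0$,
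\begin{equation}\label{eq:blow}
m_h(t)\le-\exp(h^{-1/2})\qquad\text{for all small enough }h.
\end{equation}
The viscosity solutions of the equations for which we prove this are bounded by $\|v_0\|_\infty$. Blow-up therefore excludes convergence in every $L^p$ norm, and even in the sense of distributions, at each positive time.

\medskip\noindent{\sc Assumption (A1).} For all windows $w$ and all $s,\lambda\in\R$,
\[
D^-(sw)=sD^-w,\qquad D^-\big((w_k+\lambda k)_k\big)=D^-w+\lambda .
\]
Moreover, $D^-w\ne0$ for at least one window with entries in $\{0,1\}$.

\medskip\noindent{\sc Assumption (A2).} $D^-$ is Lipschitz in the maximum norm, with constant $L$.

\medskip
Thus the formula has no built-in scale, treats affine functions exactly, and is not blind to jumps. Every consistent linear formula satisfies both assumptions, as does the minmod formula. Our main result is the following.

\begin{theorem}\label{th:main}
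Under (A1) and (A2), the following statements are equivalent.
\begin{enumerate}
\item[(i)] (Minimum principle.) $D^-w\le0$ whenever $w_0=\min_kw_k$.
\item[(ii)] (Convergence.) For every $d$, every equation \eqref{eq:HJB} and every continuous $v_0$, the forward Euler scheme with $\mu L\sup\sum_i|b_i|\le1$ converges to the viscosity solution, uniformly on bounded time intervals.
\item[(iii)] (Stability.) For every $d$ and every equation \eqref{eq:eik} with $q=2$, there is an admissible time discretization such that, for each smooth $v_0$, the numerical solution at time $1$ is bounded uniformly in $h$.
\end{enumerate}
If (i) fails, then for some $d$ and some equation \eqref{eq:eik} with $q=2$ the scheme blows up with every admissible time discretization. This last assertion does not require (A2). It holds for the equation $v_t+|Dv|=0$ if (i) fails at a window with two distinct values.
\end{theorem}

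\begin{corollary}\label{cor:barrier}
\begin{enumerate}
\item[(a)] A consistent linear formula $D^-w=\sum_kc_kw_k$ satisfies (ii) if and only if it is monotone, that is, $c_k\le0$ for all $k\neq0$. Otherwise its schemes for $v_t+|Dv|=0$ blow up in some dimension.
\item[(b)] Let a formula satisfy (A1), (A2) and (ii). Let $f\in C^2(\R)$, $f''(x)\ne0$ and $w_k=f(x+kh)/h$. Then, for small $h$,
\[
|f'(x)-D^-w|\ \ge\ \Big|f'(x)-\frac{f(x)-f(x-h)}h\Big|=\frac h2|f''(x)|+o(h).
\]
\end{enumerate}
\end{corollary}

\begin{rem}
For nonlinear formulae, (i) is strictly weaker than monotonicity. For example, $D^-w=w_0-w_{-1}-\minmod(\delta^2w_{-1},\delta^2w_0)$ satisfies (i), but it increases with $w_{-1}$ where $0<\delta^2w_{-1}<\delta^2w_0$.
\end{rem}

The WENO formulae are not scale invariant, because of $\epsilon$, and are covered by the next result. For an interval of integers $J\subset[-r,r]$, let $P_J$ be the polynomial of degree less than $|J|$ which interpolates $w$ on $J$.

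\medskip\noindent{\sc Assumption (A3).} For every $w$, the number $D^-w$ is a convex combination of the numbers $P_J'(0)$ with $\{-1,0\}\subset J$ and $|J|\ge3$. The weights may depend on $h$ and on the differences of $w$ in any way.

\medskip
This holds for the four formulae above, and for the ENO and WENO formulae of all higher orders.

\begin{theorem}\label{th:weno}
Consider \eqref{eq:eik} with all $\kappa_i=1$ and any admissible time discretization.
\begin{enumerate}
\item[(i)] Under (A3), the scheme blows up in some dimension, which can be chosen to depend only on $r$.
\item[(ii)] The schemes below blow up in all dimensions $d\ge d_0$. The parameter $\epsilon>0$ is arbitrary and may depend on $h$.
\[
\begin{array}{l|cccc}
&\text{BDF2}&\text{minmod}&\text{WENO3}&\text{WENO5}\\\hline
d_0\text{ for }v_t+|Dv|=0&15&7&3&3\\
d_0\text{ for }v_t+\sum_i|v_{x_i}|=0&7&3&3&3
\end{array}
\]
\item[(iii)] In the cases listed in (ii), the data $v_0$ for which $\liminf_{h\to0}m_h(t)=-\infty$ for all $t>0$ form a residual subset of $C^1(\T^d)$.
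\end{enumerate}
\end{theorem}

Finally, we consider the uniformly parabolic equation
\begin{equation}\label{eq:par}
v_t+\sum_{i=1}^d\max_{\sigma\in\{\sigma_1,\sigma_2\}}\Big(-\frac{\sigma^2}2v_{x_ix_i}\Big)=0,\qquad0<\sigma_1<\sigma_2,
\end{equation}
whose one-dimensional version is the second test problem of \cite{BPR}. Let $D^2w=\sum_kc_kw_k$ with $c_{-k}=c_k$, $\sum c_k=0$ and $\sum k^2c_k=2$. We take $\nu=2$ and
\begin{equation}\label{eq:Hpar}
\cH[U](z):=\sum_{i=1}^d\max_{\sigma\in\{\sigma_1,\sigma_2\}}\Big(-\frac{\sigma^2}2D^2U_{z,i}\Big).
\end{equation}

\begin{theorem}\label{th:par}
If $c_k\ge0$ for all $k\ne0$, the forward Euler scheme for \eqref{eq:par} converges for small $\mu$, for all $d,\sigma_1,\sigma_2$ and all continuous data. Otherwise, there are $d,\sigma_1,\sigma_2$ for which the scheme blows up with every admissible time discretization. The second alternative holds for every formula of order higher than two.
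\end{theorem}

\section{From a growing pattern to blow-up}\label{sec:blow}

In this section $\cH$ is given by \eqref{eq:Heik} or \eqref{eq:Hpar}. It commutes with translations, is unchanged by adding constants, and vanishes on constants. There is also $c_*>0$ such that, for every periodic $U$ and every $z'$,
\begin{equation}\label{eq:sum}
\sum_z\cH[U](z)\ \ge\ c_*\,\cH[U](z')^+ ,
\end{equation}
where the sum is over a period cell. For \eqref{eq:Heik} this is clear, since $\cH\ge0$. For \eqref{eq:Hpar}, the sums $\sum_zD^2U_{z,i}$ vanish, so the left-hand side equals $\frac12(\sigma_2^2-\sigma_1^2)\sum_{z,i}(-D^2U_{z,i})^+$. Hence $c_*=1-\sigma_1^2/\sigma_2^2$ will do.

A periodic function $\varphi:\Z^d\to[0,1]$ which attains the values $0$ and $1$ is a \emph{growing pattern} if there is $\gamma>0$ such that, for all $s>0$,
\begin{equation}\label{eq:pattern}
\cH[s\varphi]=A(s)-B(s)\varphi,\qquad\text{with numbers }A(s),B(s)\ge\gamma s .
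\end{equation}
If the formula depends on $h$, we require $\varphi$, $\gamma$ and, for (BDF), $L_0$ to be independent of $h$.

\begin{prop}\label{prop:blow}
If there is a growing pattern, then the scheme blows up with every admissible time discretization. If in addition $\cH$ is continuous, then $\liminf_{h\to0}m_h(t)=-\infty$ for all $t>0$, for a residual set of data in $C^1(\T^d)$.
\end{prop}

\begin{proof}
We may assume $\varphi(0)=0$. By the \emph{stages} of the step from $n$ to $n+1$ we mean $Y_1,\dots,Y_K$ for (RK), and $U^{n+1}$ for (BDF).

\emph{Step 1: growth.} Let $W^n$ solve the scheme on $\Z^d$ with $W^0=\text{const}+s_0\varphi$ and $s_0>0$. We claim that $W^n=\text{const}+s_n\varphi$, that the stages of the next step have the same form with amplitude at least $s_n$, and that
\begin{equation}\label{eq:growth}
s_{n+1}\ge(1+\tfrac23\mu\gamma)s_n .
\end{equation}
For (RK), it follows from \eqref{eq:pattern} by induction on $l$ that the stage amplitudes are $\tilde s_l=s_n+\mu\sum_m\theta_{lm}B(\tilde s_m)\ge s_n$. Then $s_{n+1}=s_n+\mu\sum_l\theta_lB(\tilde s_l)\ge(1+\mu\gamma)s_n$.

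For (BDF), a function of the required form solves the implicit equation, after adjusting its constant, if $s_{n+1}-\mu'B(s_{n+1})=\bar s$. Here $(\mu',\bar s)=(\mu,s_0)$ in the first step, and $(\mu',\bar s)=(\frac23\mu,\frac13(4s_n-s_{n-1}))$ afterwards. By induction, $\bar s\ge s_n$. The function $B$ is continuous, and $B(s)\le L_0s$ because $|\cH[s\varphi]|=|\cH[s\varphi-s/2]|\le L_0s/2$. As $\mu'L_0<1$, the intermediate value theorem gives a solution $s_{n+1}>\bar s$, and it satisfies \eqref{eq:growth}. The claim follows by uniqueness.

In particular, each stage $Y$ of the step from $W^n$ to $W^{n+1}$ satisfies
\begin{equation}\label{eq:stage}
\cH[Y](0)\ge\gamma s_0(1+\tfrac23\mu\gamma)^n .
\end{equation}

\emph{Step 2: locality.} Suppose that $U^0=W^0$ on $\{|z|_\infty\le R\}$ and that $|U^0-W^0|\le M$ everywhere. There are $c,C>0$ such that, for large $R$ and $n\le cR$, the values of $\cH$ at the origin for corresponding stages of the two solutions differ by at most $CMe^{-cR}$.

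Indeed, for (RK) these values coincide as long as $(n+1)Kr\le R$. For (BDF), choose $\vartheta\in(0,1)$ with $\mu L_0\vartheta^{-r}<1$, and put $e_n:=\sup_z\vartheta^{|z|_\infty}|U^n-W^n|(z)$ and $e_{-1}:=0$. Since $\cH[U](z)$ depends only on values within distance $r$ of $z$,
\[
e_{n+1}\le\mu L_0\vartheta^{-r}e_{n+1}+\tfrac43e_n+\tfrac13e_{n-1}.
\]
Thus $e_n\le K_0^nM\vartheta^R$ for some constant $K_0$. The values of $\cH$ at the origin differ by at most $L_0\vartheta^{-r}e_{n+1}$, and it suffices to take $c$ small.

\emph{Step 3: the average never increases.} Let $U^n$ be $I$-periodic, and let $\Sigma_n$ be its sum over a period cell. Then
\begin{equation}\label{eq:mass}
\Sigma_{n+1}\le\Sigma_n-\tfrac23\mu c_*\min_Y\cH[Y](0)^+ ,
\end{equation}
where $Y$ runs over the stages of the step. For (RK) and for the first step of (BDF), this is immediate from \eqref{eq:sum}. For the later steps, it follows by induction from
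\[
\Sigma_{n+1}-\Sigma_n=\tfrac13(\Sigma_n-\Sigma_{n-1})-\tfrac23\mu\sum_z\cH[U^{n+1}](z).
\]

\emph{Step 4: the datum.} Let $\bar v$ be continuous, and constant on an open ball. Choose disjoint open balls $\mathcal B_j$, $j\ge1$, inside that ball. Extend $\varphi$ to a smooth periodic function on $\R^d$, and take $\zeta\in C_c^\infty((-2,2)^d)$ equal to $1$ on $[-1,1]^d$. Set
\[
\psi_j(x):=h_j^\nu\,\eta_j\;\zeta\Big(\frac{x-x_j}{h_j^{1/4}}\Big)\,\varphi\Big(\frac{x-x_j}{h_j}\Big),\qquad\eta_j:=\exp(-h_j^{-1/4}),\qquad x_j\in h_j\Z^d .
\]
Given $\varepsilon_0>0$, we choose $h_j$ from the prescribed sequence so small that, for a suitable $x_j$, the function $\psi_j$ is supported in $\mathcal B_j$ and $\|\psi_j\|_{C^j}\le2^{-j}\varepsilon_0$. Then $\sum_j\psi_j$ is smooth. We take $v_0:=\bar v+\sum_j\psi_j$.

Now let $h=h_j$, and move the origin to $x_j$. Then $U^0=\text{const}+\eta_j\varphi$ on the cube of radius $R=h^{-3/4}$, and Step 2 applies with $M=O(h^{-\nu})$. Put $n_*=\lfloor cR\rfloor$. By \eqref{eq:stage} and \eqref{eq:mass}, for all $n>n_*$,
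\[
h^{d+\nu}\Sigma_n\le\|v_0\|_\infty-\tfrac23\mu c_*h^{d+\nu}\Big(\gamma\eta_j(1+\tfrac23\mu\gamma)^{n_*}-CMe^{-cR}\Big).
\]
The left-hand side is the average of $u^n$. The right-hand side is at most $-\exp(h^{-1/2})$ for large $j$. Since $n_*\tau\to0$, this proves \eqref{eq:blow}. Taking $\bar v=0$ gives the first assertion.

\emph{Step 5: generic data.} Let $\mathcal O_k$ be the set of $v_0\in C^1(\T^d)$ such that $m_h(1/k)<-k$ for some $h<1/k$. It is open if $\cH$ is continuous. If $x_*$ is a maximum point of $f\in C^1(\T^d)$, then $f-\zeta((\cdot-x_*)/\varrho)(f-f(x_*))$ is constant near $x_*$ and tends to $f$ in $C^1$ as $\varrho\to0$. By Step 4, $\mathcal O_k$ is therefore dense. As $m_h(t)$ is non-increasing in $t$, every datum in $\bigcap_k\mathcal O_k$ has the stated property.
\end{proof}

\section{Proof of Theorem~\ref{th:main} (the equivalence)}\label{sec:proof1}

The main task is to construct a growing pattern from a single window at which (i) fails. We first show how to prescribe the windows seen from each grid point. We then treat windows with two values, and next the general case. Sufficiency is proved last. Throughout, $p>2r$ is a fixed prime.

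\subsection{A sampling lemma}

\begin{lemma}\label{lem:sample}
Let $G_1,\dots,G_N$ be non-zero subspaces of a finite vector space $V$ over $\F_p$, repetitions being allowed. There are $d$, a partition of the $d$ axes into blocks $\mathcal I_1,\dots,\mathcal I_N$ with $|\mathcal I_j|=|G_j|^p$, and a periodic map $S:\Z^d\to V$ with $S(0)=0$, which have the following property. For every $z$ and $j$, as $i$ runs through $\mathcal I_j$, the tuple
\[
\big(S(z+ke_i)-S(z)\big)_{0<|k|\le r}
\]
takes each value in $G_j^{2r}$ equally often.
\end{lemma}

\begin{proof}
Consider first a single subspace $G$. Index the axes by all maps $\chi:\F_p\to G$. For $z=(z_\chi)$, put
\[
y:=\sum_\chi z_\chi\pmod p,\qquad S_G(z):=\sum_\chi z_\chi\,\chi(y)\in G .
\]
Moving $k$ steps along the axis $\chi$ replaces $y$ by $y+k$, so
\[
S_G(z+ke_\chi)=\sum_{\chi'}z_{\chi'}\,\chi'(y+k)+k\,\chi(y+k).
\]
The sum on the right does not depend on $\chi$. For $0<|k|\le r$, the numbers $k$ are distinct and non-zero in $\F_p$. Hence, as $\chi$ varies, $(k\chi(y+k))_k$ takes each value in $G^{2r}$ equally often, and so does any fixed translate of this tuple. In general, use separate coordinates $z^{(j)}$ for each $j$, and let $S(z):=\sum_jS_{G_j}(z^{(j)})$.
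\end{proof}

Given $\Phi:V\to\R$, put $\varphi=\Phi\circ S$. By the lemma, the average over $i\in\mathcal I_j$ of any function of $\varphi_{z,i}$ is its expectation at the random window
\begin{equation}\label{eq:random}
w_0=\Phi(S(z)),\qquad w_k=\Phi(S(z)+\xi_k)\quad(k\ne0),
\end{equation}
where the $\xi_k$ are independent and uniform in $G_j$.

\subsection{Patterns with two values}

For $e\in\{0,1\}$, let $X^e$ be the random window with centre $e$ whose other entries are independent, and equal to $0$ with probability $1/p$ and to $1$ otherwise. Each such window has probability at least $p^{-2r}$.

\begin{lemma}\label{lem:two}
Let $m\ge1$ and $N=(p^m-1)/(p-1)$. There are $d$ and a non-constant periodic $\varphi:\Z^d\to\{0,1\}$ such that, for every function $f$ vanishing on constant windows,
\[
\sum_{i=1}^df(\varphi_{z,i})=\begin{cases}Np^p\,\E f(X^0)&\text{if }\varphi(z)=0,\\ p^p\,\E f(X^1)&\text{if }\varphi(z)=1.\end{cases}
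\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:sample} to the $N$ lines through the origin of $\F_p^m$. Let $\Phi(0)=0$, and $\Phi=1$ elsewhere. If $S(z)=0$, the window \eqref{eq:random} has the law of $X^0$ in every block. If $S(z)\neq0$, it has the law of $X^1$ for the one line containing $S(z)$, and is constant for all other lines.
\end{proof}

\begin{lemma}\label{lem:binary}
Suppose that there are $c,C>0$ and a $\{0,1\}$-valued window $w^*$ with centre $0$ such that $g(sw^*)\ge cs$ and $g(sw)\le Cs$, for all $s>0$ and all $\{0,1\}$-valued $w$. Then \eqref{eq:Heik} with $\kappa_i=1$ has a growing pattern, in a dimension depending only on $r$, $q$ and $C/c$.
\end{lemma}

\begin{proof}
Choose $m$ with $Np^{-2r}c^q\ge(2C)^q$, and apply Lemma~\ref{lem:two} with $f(w)=g(sw)^q$. Then $\cH[s\varphi]$ is constant on $\{\varphi=0\}$, where it is at least $2p^{p/q}Cs$. It is also constant on $\{\varphi=1\}$, where it is at most $p^{p/q}Cs$. This is \eqref{eq:pattern}.
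\end{proof}

\subsection{Patterns with several values}

\begin{lemma}\label{lem:multi}
Assume (A1), and suppose that (i) of Theorem~\ref{th:main} fails. Then \eqref{eq:Heik} with $q=2$ has a growing pattern for some $d$ and some $\kappa_i>0$. If (i) fails at a window with two values, one can take $\kappa_i=1$.
\end{lemma}

\begin{proof}
Call a window $w$ \emph{bad} if $w_0=\min_kw_k$ and $g(w)>0$. Choose a bad window $w^*$ with the least possible number $Q+1$ of distinct values. By homogeneity, we may take these values to be
\[
0=\phi_0<\phi_1<\dots<\phi_Q=1 .
\]
If $Q=1$, Lemma~\ref{lem:binary} applies. Assume therefore that $Q\ge2$. By (A1), $D^-$ is positive at some $\{0,1\}$-valued window $w^\circ$, since it changes sign under $w\mapsto1-w$. This window is not bad, so its centre is $1$.

Let $\{0\}=V_0\subset V_1\subset\dots\subset V_Q=V$ be vector spaces over $\F_p$ with $\dim V_j/V_{j-1}=m$, where $m$ will be large. The \emph{level} of a vector is the least $l$ such that it lies in $V_l$. Let $\Phi=\phi_l$ on vectors of level $l$. We apply Lemma~\ref{lem:sample} to the following families of subspaces.
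\begin{itemize}
\item Family $0$ has one subspace $\operatorname{span}(a_1,\dots,a_Q)$ for each tuple in which $a_j$ has level $j$ for all $j$.
\item Family $j$, for $1\le j\le Q$, has one line $\F_pa$ for each vector $a$ of level $j$.
\end{itemize}
The function $\varphi=\Phi\circ S$ attains $0$ and $1$. Let $F_j$ be the average of $g(\varphi_{z,i})^2$ over all axes in the blocks of family $j$. By \eqref{eq:random}, it depends only on $S(z)$. The linear automorphisms of $V$ preserving every $V_l$ leave $\Phi$ invariant, permute each family, and act transitively on each level. Hence $F_j$ depends only on the level $l$ of $S(z)$, and we write $F_j(l)$.

\emph{Family $0$ at level $0$.} Each subspace has $p^Q$ elements and contains all levels. The window \eqref{eq:random} thus equals $w^*$ with probability at least $p^{-2rQ}$. Therefore
\begin{equation}\label{eq:F00}
F_0(0)\ge p^{-2rQ}g(w^*)^2 .
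\end{equation}

\emph{Family $0$ at level $l\ge1$.} The coset $S(z)+\operatorname{span}(a_1,\dots,a_Q)$ can meet $V_{l-1}$ only if $a_l$ and $S(z)$ span the same line in $V_l/V_{l-1}$. This holds for a fraction $(p-1)/(p^m-1)$ of the tuples. For any other tuple, the window \eqref{eq:random} has its minimum at the centre and takes values in $\{\phi_l,\dots,\phi_Q\}$. These are at most $Q$ values, so $g$ vanishes there by the choice of $w^*$. Hence
\begin{equation}\label{eq:F0l}
F_0(l)\le C\,\frac{p-1}{p^m-1}\qquad(l\ge1),
\end{equation}
where $C$ is the maximum of $g^2$ over the finitely many windows with values in $\{\phi_0,\dots,\phi_Q\}$.

\emph{Family $j\ge1$.} At a level $l>j$ the windows are constant. At a level $l<j$ they take values in $\{\phi_l,\phi_j\}$ and have centre $\phi_l$, so $g$ vanishes because $Q\ge2$. At level $j$, the choice $a=S(z)$ produces the window $\phi_jw^\circ$ with positive probability. Thus
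\begin{equation}\label{eq:Fj}
F_j(l)=0\quad(l\ne j),\qquad F_j(j)>0 .
\end{equation}

By \eqref{eq:F00} and \eqref{eq:F0l}, we can fix $m$ so that $F_0(l)<F_0(0)/4$ for all $l\ge1$. Put $t_0=1$, and define $t_l>0$ by
\[
F_0(l)+t_lF_l(l)=F_0(0)\,(1-\phi_l/2)^2,\qquad1\le l\le Q .
\]
Give the axes of family $j$ equal weights $\kappa_i$ with sum $t_j$. At a point of level $l$ we have $\cH[\varphi]^2=\sum_jt_jF_j(l)$. By \eqref{eq:Fj} and homogeneity,
\[
\cH[s\varphi]=s\sqrt{F_0(0)}\,(1-\varphi/2),
\]
which is \eqref{eq:pattern}.
\end{proof}

Lemma~\ref{lem:multi} and Proposition~\ref{prop:blow} prove the assertions on blow-up in Theorem~\ref{th:main}, and hence that (iii) implies (i). Clearly (ii) implies (iii).

\subsection{Sufficiency of the minimum principle}

It remains to show that (i) implies (ii). The argument is that of \cite{BS}, with monotonicity replaced by comparison with test functions, as in \cite{CFF,BC}. Write
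\[
H(x,\lambda)=\sup_a\{b(x,a)\cdot\lambda+\ell(x,a)\},\qquad M_b=\sup\sum_i|b_i| .
\]

Suppose that $w_k\ge w_0+\lambda k-\eta$ for all $k$, where $\lambda\in\R$ and $\eta\ge0$. The window $w'_k=\max(w_k,w_0+\lambda k)$ is within $\eta$ of $w$, and $(w'_k-\lambda k)_k$ has its minimum at the centre. By (i), (A1) and (A2), applied also to $\check w$,
\begin{equation}\label{eq:touch}
D^-w\le\lambda+L\eta,\qquad D^+w\ge\lambda-L\eta .
\end{equation}

Let $\psi$ be smooth, and suppose that $u^n\ge\psi$ on the stencil of a grid point $x=hz$. By Taylor's formula, \eqref{eq:touch} applies to $U^n_{z,i}$ with
\[
\lambda=\psi_{x_i}(x),\qquad\eta=\frac{u^n(x)-\psi(x)}h+\frac{r^2h}2\|D^2\psi\|_\infty .
\]
Hence $\cH[U^n](z)\le H(x,D\psi(x))+LM_b\eta$. Since $\mu LM_b\le1$, the forward Euler step gives
\begin{equation}\label{eq:compare}
u^{n+1}(x)\ge\psi(x)-\tau H(x,D\psi(x))-C\tau h\|D^2\psi\|_\infty .
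\end{equation}
As $D^-$ is odd, the symmetric upper bound holds when $u^n\le\psi$ on the stencil.

By induction, any smooth $\psi\le v_0$ satisfies $u^n\ge\psi-C_\psi n\tau$, and similarly from above. The lower and upper half-relaxed limits $\underline u$ and $\overline u$ of the numerical solutions are therefore locally bounded, and both equal $v_0$ at $t=0$.

Let $\underline u-\psi$ have a strict local minimum at $(t,x)$ with $t>0$, where $\psi$ is now a smooth function of time and space. Along a subsequence, $u-\psi$ has local minima on the grid at points $((n_h+1)\tau,x_h)\to(t,x)$, with values $c_h$. Applying \eqref{eq:compare} to $\psi(n_h\tau,\cdot)+c_h$, we get
\[
\frac{\psi((n_h+1)\tau,x_h)-\psi(n_h\tau,x_h)}\tau+H\big(x_h,D\psi(n_h\tau,x_h)\big)\ge-Ch .
\]
So $\underline u$ is a viscosity supersolution. In the same way, $\overline u$ is a subsolution. The comparison principle \cite{CIL} gives $\underline u=\overline u=v$, which proves (ii) and completes the proof of Theorem~\ref{th:main}.\hfill$\Box$

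\begin{proof}[Proof of Corollary~\ref{cor:barrier}]
(a) If $c_k\le0$ for all $k\ne0$, then $D^-w=\sum_{k\ne0}c_k(w_k-w_0)$ satisfies (i). If $c_k>0$ for some $k\ne0$, then (i) fails at the indicator of $k$, which has two values.

(b) If $f''(x)>0$ and $h$ is small, the window is convex. Then \eqref{eq:touch} applies with $\lambda=w_0-w_{-1}$ and $\eta=0$, and gives $D^-w\le w_0-w_{-1}\le f'(x)$. If $f''(x)<0$, consider $-f$.
\end{proof}

\section{Proof of Theorem~\ref{th:weno} (BDF2, ENO and WENO schemes)}\label{sec:proof2}

\subsection{General weights}

Let $w^*_k=0$ for $k\in\{-1,0\}$, and $w^*_k=1$ otherwise. Lemma~\ref{lem:interp} in the appendix shows that $P_J'(0)>0$ at this window, for every $J$ allowed in (A3). There are finitely many such $J$, and $P_J'(0)$ is linear in $w$. The hypothesis of Lemma~\ref{lem:binary} therefore holds with constants depending only on $r$. Proposition~\ref{prop:blow} gives (i).

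\subsection{A pattern of period four}

Let $d=2^m-1$, and let $a_1,\dots,a_d$ be the non-zero vectors of $\F_2^m$. Define
\begin{equation}\label{eq:hamming}
\varphi(z)=0\quad\text{if}\quad\sum_{i=1}^d\lfloor z_i/2\rfloor\,a_i=0,\qquad\varphi(z)=1\quad\text{otherwise}.
\end{equation}
For $d=3$, this says that $\varphi(z)=0$ exactly when $\lfloor z_1/2\rfloor$, $\lfloor z_2/2\rfloor$ and $\lfloor z_3/2\rfloor$ have the same parity. The zeros then form $2\times2\times2$ cubes on a body-centred cubic lattice. Such sets are known in coding theory as perfect dominating sets; see \cite{ADH}.

Along the $i$th axis, the sum in \eqref{eq:hamming} alternates every two steps between its value at $z$ and that value plus $a_i$. Consequently:
\begin{itemize}
\item if $\varphi(z)=0$, then $\varphi$ reads $\dots0011\,0011\dots$ along all $d$ axes through $z$;
\item if $\varphi(z)=1$, it does so along exactly one axis, and is constant along the others.
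\end{itemize}
The four windows of this sequence are $w^a$, $w^b$, $1-w^a$ and $1-w^b$, where
\[
(w^a_{-3},\dots,w^a_2)=(1,1,0,0,1,1),\qquad(w^b_{-3},\dots,w^b_2)=(1,0,0,1,1,0).
\]
At a zero of the sequence, the window and its mirror image are $w^a$ and $1-w^b$, in some order. At a one, they are $w^b$ and $1-w^a$. Put
\[
\alpha(s):=D^-(sw^a),\qquad\beta(s):=D^-(sw^b).
\]
The four formulae are odd, and we shall see that $\alpha,\beta>0$. Hence
\begin{equation}\label{eq:Hfour}
\cH[s\varphi]=d^{1/q}\alpha(s)\ \text{ on }\{\varphi=0\},\qquad\cH[s\varphi]=\beta(s)\ \text{ on }\{\varphi=1\}.
\end{equation}

At $w^a$ we have $w_0-w_{-1}=0$ and $\delta^2w_{-1}=\delta^2w_0=1$. So $\alpha(s)=s/2$ for BDF2, minmod and WENO3. At $w^b$ we have $w_0-w_{-1}=1$, $\delta^2w_{-1}=1$ and $\delta^2w_0=-1$, and $\rho=1$ at every multiple of this window. So $\beta(s)$ equals $3s/2$, $s$ and $5s/6$, respectively.

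For WENO5, we find
\[
\begin{array}{lll}
\text{at }sw^a:&y=s(0,-1,0,1,0),&(P_1,P_2,P_3)=s\big(\tfrac76,\tfrac12,\tfrac56\big),\\[2pt]
\text{at }sw^b:&y=s(-1,0,1,0,-1),&(P_1,P_2,P_3)=s\big(\tfrac32,\tfrac56,\tfrac12\big).
\end{array}
\]
The first line gives $\alpha(s)\ge s/2$, whatever the weights. In the second, $S_1=S_3=12s^2$, so that $\omega_3=3\omega_1$ for every $\epsilon$. Thus $\beta(s)$ is a convex combination of $\frac14(P_1+3P_3)=\frac34s$ and $P_2=\frac56s$, and $0<\beta(s)\le5s/6$.

By \eqref{eq:Hfour}, $\varphi$ is a growing pattern as soon as $\frac12d^{1/q}$ exceeds $\frac32$ for BDF2, $1$ for minmod, and $\frac56$ for WENO3 and WENO5. These inequalities hold for the entries of the table; in particular, $\sqrt3/2>5/6$. In higher dimensions, we let $\varphi$ be independent of the additional variables. The four formulae are continuous, so Proposition~\ref{prop:blow} gives (ii) and (iii).\hfill$\Box$

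\begin{rem}\label{rem:bdf}
For BDF2 with $d=3$ and $q=1$, both values in \eqref{eq:Hfour} equal $3s/2$. The scheme of \cite{BPR} for $v_t+|v_{x_1}|+|v_{x_2}|+|v_{x_3}|=0$ thus has the exact solution
\[
u^n(x)=h\varphi(x/h)-\tfrac32n\tau
\]
whenever $I$ is a multiple of four. Its initial values tend uniformly to $0$ and its difference quotients are bounded, but its limit is $-3t/2$ instead of $0$.
\end{rem}

\begin{rem}
The failure is not caused by the kink of the Hamiltonian at the origin. Let $\Theta(y)=\sqrt{1+y^2}-1$. For the smooth, strictly convex Hamiltonian $\Theta(|Dv|)$, the upwind scheme uses $\Theta(\cH)$, with $\cH$ as in \eqref{eq:Heik}, $q=2$ and $\kappa_i=1$. For WENO3 and WENO5 with $d=3$, the identity in \eqref{eq:pattern} holds with
\[
A(s)\ge B(s)\ge\Theta(\sqrt3s/2)-\Theta(5s/6)\ge\gamma\min(s,s^2).
\]
With (RK), an amplitude $s\le1$ then doubles in $O(1/s)$ steps. So the amplitude $h^{1/2}$ reaches $1$ in $O(h^{-1/2})$ steps, and grows exponentially afterwards. Now take $\eta_j=h_j^{1/2}$ in Step 4 of Proposition~\ref{prop:blow}. The functions $\psi_j$ have disjoint supports, tend to zero in $C^1$ and are bounded in $C^{1,1/2}$. We obtain \eqref{eq:blow} for a datum in $C^{1,1/2}(\T^3)$.
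\end{rem}

\section{Proof of Theorem~\ref{th:par} (uniformly parabolic equations)}\label{sec:proof3}

If $c_k\ge0$ for all $k\ne0$ and $\mu d\sigma_2^2|c_0|\le2$, the forward Euler scheme is monotone, stable and consistent. It converges by \cite{BS}; the initial condition is attained by comparison with smooth functions, as in Section~\ref{sec:proof1}. In this case $\sum k^4c_k>0$, so the formula has order exactly two.

Suppose now that $c_{k_0}<0$ for some $k_0\ne0$, and let $f(w)=\max_{\sigma\in\{\sigma_1,\sigma_2\}}(-\frac12\sigma^2D^2w)$. The random window $X^0$ of Lemma~\ref{lem:two} equals the indicator of $k_0$ with probability at least $p^{-2r}$. Therefore
\[
\E f(X^0)\ge\frac{\sigma_2^2}2\,p^{-2r}|c_{k_0}|-\frac{\sigma_1^2}2\sum_k|c_k| .
\]
Fix $\sigma_2/\sigma_1$ so large that this is positive. Then choose $m$ so that $N\,\E f(X^0)>\E f(X^1)$. By Lemma~\ref{lem:two}, \eqref{eq:pattern} holds with
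\[
A(s)=sp^pN\,\E f(X^0),\qquad B(s)=sp^p\big(N\,\E f(X^0)-\E f(X^1)\big).
\]
Proposition~\ref{prop:blow} completes the proof.\hfill$\Box$

\section{Conclusion}\label{sec:concl}

For upwind schemes built from a scale-invariant formula, a convergence theorem valid in all dimensions exists exactly when the formula satisfies the minimum principle. This forces first order accuracy. Convexity of the Hamiltonian, smoothness of the data and small time steps do not remove the obstruction. For linear formulae, neither does uniform parabolicity. Filtered schemes avoid it because they revert to a monotone formula at a threshold which shrinks with $h$, and so satisfy neither (A1) nor (A3).

The dimensions produced by the general construction are very large, and we do not claim that those in Theorem~\ref{th:weno} are minimal. In particular, we do not decide whether the BDF2 scheme converges for the eikonal equation in one or two dimensions. Numerical Hamiltonians of Lax-Friedrichs type are not treated. Finally, our unstable data carry small grid-scale oscillations in regions where the gradient nearly vanishes. The results therefore do not conflict with the good accuracy observed for specific data in \cite{BPR,JP}.

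\appendix
\section{A lemma on interpolation}

\begin{lemma}\label{lem:interp}
Let $J$ be an interval of integers with $\{-1,0\}\subset J$ and $|J|\ge3$. Let $P$ be the polynomial of degree less than $|J|$ which equals $0$ at $-1$ and $0$, and equals $1$ at the other points of $J$. Then $P'(0)>0$.
\end{lemma}

\begin{proof}
Write $P=P_++P_-$, where $P_+$ and $P_-$ interpolate the indicators of $\{k\ge1\}$ and $\{k\le-2\}$ on $J$. At least one of them is non-zero.

A non-zero $P_\pm$ takes equal values at the two ends of all but one of the $|J|-1$ cells of $J$. By Rolle's theorem, $P_\pm'$ has a zero inside each of these $|J|-2$ cells. Since its degree is at most $|J|-2$, these zeros are simple and there are no others.

Hence, if $P_+\ne0$, then $P_+'$ is positive on $[0,1]$. If $P_-\ne0$, then $P_-'$ is negative on $[-2,-1]$, changes sign exactly once in $(-1,0)$, and does not vanish at $0$. In each case the derivative at $0$ is positive.
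\end{proof}

\end{document}
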